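\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm,cite}
\usepackage[left=2.5cm, right=2.5cm, top=3.5cm, bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\CT}{CT}

\begin{document}

\title[A short proof of two $q$-Baker--Forrester type identities]
{A short proof of the symmetric function generalizations of the
$q$-Baker--Forrester identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $q$-Baker--Forrester identity is a two-component extension of the $q$-Morris
constant term identity. Xin and Zhou found two symmetric function generalizations
of it. We give a short proof of a single identity that contains both. As in
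Selberg's proof of his integral, we bound the exponents in a Vandermonde-type
product and then count degrees. The bound comes from the pigeonhole principle and
the Combinatorial Nullstellensatz, and the roots are found term by term in a
Jackson sum. No multivariable constant term identity is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{s-intr}

Selberg's integral \cite{Selberg} of 1944 is the evaluation
\begin{multline*}
\int_{[0,1]^n}\prod_{i=1}^nx_i^{\alpha-1}(1-x_i)^{\beta-1}
\prod_{1\leq i<j\leq n}|x_i-x_j|^{2\gamma}\,\mathrm{d}x\\
=\prod_{j=0}^{n-1}\frac{\Gamma(\alpha+j\gamma)\Gamma(\beta+j\gamma)
\Gamma(1+(j+1)\gamma)}{\Gamma(\alpha+\beta+(n+j-1)\gamma)\Gamma(1+\gamma)},
\end{multline*}
valid when the integral converges; see \cite{FW} for its history.
Morris \cite{Morris} recast it as a constant term identity and conjectured the
$q$-analogue
\[
\CT_x\prod_{i=1}^n(1/x_i)_a(qx_i)_b\prod_{1\leq i<j\leq n}(x_i/x_j)_c(qx_j/x_i)_c
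=\prod_{j=0}^{n-1}\frac{(q)_{a+b+jc}(q)_{(j+1)c}}{(q)_{a+jc}(q)_{b+jc}(q)_c},
\]
which was proved by Habsieger \cite{Habsieger} and by Kadell \cite{Kadell}.
Here $(z)_k=(1-z)\cdots(1-zq^{k-1})$, and $\CT_x$ is the constant term in
$x=(x_1,\dots,x_n)$.

Fix integers $c\geq1$ and $n_0\geq0$, and let $\chi(S)$ be $1$ or $0$ according
as $S$ is true or false. Put
\[
c_i:=c-\chi(i\leq n_0),\qquad \sigma_j:=c_1+\dots+c_j=jc-\min\{j,n_0\},
\]
and
\[
D_n:=\prod_{1\leq i<j\leq n}(x_i/x_j)_{c_i}(qx_j/x_i)_{c_i},\qquad
X_n:=\sum_{i=1}^n\frac{1-q^{c_i}}{1-q}x_i.
\]
Baker and Forrester \cite{BF} conjectured a product formula for
$\CT_xD_n\prod_i(1/x_i)_a(qx_i)_b$. K\'arolyi, Nagy, Petrov and Volkov
\cite{KNPV} proved it, together with an Aomoto-type extension in which $b$ is
raised by one for the last $m$ variables.

Xin and Zhou \cite{XZ} inserted symmetric functions into both identities.
Let $h_l$ be the complete symmetric function, and let $P_\mu[\,\cdot\,]$ be the
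Macdonald polynomial with parameters $(q,q^c)$, in plethystic notation. For
nonnegative integers $a,b,l,m$ and a partition $\mu$, their constant terms are
\begin{align*}
B&:=\CT_x h_l[X_n]\,P_\mu\Big[\frac{q^{c-b-1}-q^a+(1-q)X_n}{1-q^c}\Big]
D_n\prod_{i=1}^n(1/x_i)_a(qx_i)_b,\\
C&:=\CT_x h_l[X_n]\,D_n\prod_{i=1}^n(1/x_i)_a(qx_i)_{b+\chi(i>n-m)}.
\end{align*}
(The homogenizing variable $x_0$ of \cite{XZ} has been set equal to $1$.)
Their two main theorems are as follows.

\begin{thm}[{\cite[Theorem 1.1]{XZ}}]\label{thm-B}
If $0\leq n_0<n$ and $\ell(\mu)<n-n_0$, then
\begin{align*}
B&=(-1)^{l+|\mu|}q^{\binom l2+\sum_j\binom{\mu_j}2-cn(\mu)}
h_l\Big[\frac{1-q^{nc-n_0}}{1-q}\Big]
\frac{(q^{a-l+1})_l}{(q^{\sigma_{n_0}+b+1})_l}\\
&\quad\times P_\mu\Big[\frac{1-q^{a+b+\sigma_{n-1}+1}}{1-q^c}\Big]
\prod_{j=0}^{n-1}\frac{(q^{a+\sigma_j+1})_b(q)_{\sigma_j+c-1}}
{(q)_{b+\sigma_j}(q)_{c-\chi(j\leq n_0)}}\\
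&\quad\times\prod_{j=1}^{n-n_0-1}
\frac{(1-q^{(j+1)c})(q^{jc-b-\mu_j})_{\mu_j}(q^{\sigma_{n-j-1}+b+\mu_j+1})_l}
{(q^{\sigma_{n-j}+b+1})_{\mu_j+l}}.
\end{align*}
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{XZ}}]\label{thm-C}
If $0\leq n_0<n$ and $m\geq n-n_0$, then
\begin{multline*}
C=(-1)^lq^{\binom l2}h_l\Big[\frac{1-q^{nc-n_0}}{1-q}\Big]
\frac{(q^{a-l+1})_l}{(q^{(n-1)c-n_0+b+2})_l}\prod_{j=2}^{n-n_0}(1-q^{jc})\\
\times\prod_{j=0}^{n-1}
\frac{(q^{a+\sigma_j+1})_{b+\chi(j\geq n-m)}(q)_{\sigma_j+c-1}}
{(q)_{b+\sigma_j+\chi(j\geq n-m)}(q)_{c-\chi(j\leq n_0)}}.
\end{multline*}
\end{thm}

The hypothesis $n_0<n$ is not repeated in the statement of
\cite[Theorem 1.2]{XZ}, but it has to be understood there. For
$n=n_0=m=l=a=1$, $b=0$ and $c=2$, the two sides are $-1$ and $-1-q$. When $l=0$
nothing is lost, since both sides are then the same for all $n_0\geq n-1$.

We prove the two theorems together. Fix integers $0\leq m_0\leq n_0$ and $b$ such
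that all the numbers $b_i:=b-\chi(i\leq m_0)$ are nonnegative, and define
\begin{equation}\label{def-I}
I_n(a,l):=\CT_x h_l[X_n]\,P_\mu\Big[\frac{q^{c-b-1}-q^a+(1-q)X_n}{1-q^c}\Big]
D_n\prod_{i=1}^n(1/x_i)_a(qx_i)_{b_i}.
\end{equation}
Write
\[
\theta_{n,i}:=b_i+\sigma_{i-1}+\mu_{n+1-i}+1,\qquad
M_n(a):=\prod_{i=1}^n\frac{(q^{\theta_{n,i}})_a}{(q^{\sigma_{i-1}+1})_a}.
\]

\begin{thm}\label{thm-main}
If $0\leq m_0\leq n_0<n$ and $\ell(\mu)<n-n_0$, then
\begin{multline}\label{e-main}
I_n(a,l)=(-1)^lq^{\binom l2}\frac{(q^{\sigma_n})_l(q^{a-l+1})_l}{(q)_l}\cdot
\frac{\prod_{i=1}^{n-1}(q^{\theta_{n-1,i}})_l}{\prod_{i=1}^n(q^{\theta_{n,i}})_l}\\
\times P_\mu\Big[\frac{q^{c-b-1}-1}{1-q^c}\Big]M_n(a)\CT_xD_n,
\end{multline}
where
\begin{equation}\label{e-CTD}
\CT_xD_n=\prod_{j=1}^{n-n_0}\frac{1-q^{jc}}{1-q^c}
\prod_{j=0}^{n-1}\frac{(q)_{\sigma_j+c-1}}{(q)_{\sigma_j}(q)_{c-1}}.
\end{equation}
\end{thm}

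Theorem~\ref{thm-B} is the case $m_0=0$, and Theorem~\ref{thm-C} is the case
$\mu=0$. The remaining cases appear to be new.

The proof in \cite{XZ} uses the Gessel--Xin method \cite{GX}. It keeps $b$ fixed
and finds the roots in $q^a$ by taking constant terms of rational functions in a
field of iterated Laurent series. Rational functions of positive degree occur and
need a long separate analysis. That proof also uses a rationality theorem in $c$
and the AFLT-type identity of Albion, Rains and Warnaar \cite{ARW}. The
Gessel--Xin method also underlies the later work of Zhou \cite{Zhou} on the
multi-component identity, and that of Huang, Jiang and Zhou \cite{HJZ}, who insert
Macdonald polynomials in the inverse variables and use nonsymmetric Macdonald
theory as well. The main theorem of \cite{HJZ}, which we do not reprove, contains
the case $l=0$ of Theorem~\ref{thm-B}.

We need none of these tools. We treat both $u=q^a$ and $v=q^b$ as indeterminates
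and proceed in three steps.
\begin{enumerate}
\item \textbf{Polynomiality.} The $s$-th largest exponent in any monomial of $D_n$
is at least $-\sigma_{s-1}$. Hence, up to an explicit factor, $I_n(a,l)$ is a
polynomial in $u$ whose degree is bounded independently of $b$.
\item \textbf{Roots.} Partial fractions give the roots $u=1,q,\dots,q^{l-1}$. All
the other roots depend only on $uv$, and they are roots of every term of a
Jackson sum.
\item \textbf{An additional point.} At $a=l$ one variable disappears and $l$
becomes $0$. For $l=0$ the value at $a=0$ follows from homogeneity.
\end{enumerate}

Several ingredients come from earlier work. Bounding the ordered exponents and
comparing degrees is Selberg's idea \cite{Selberg}, and the link between constant
terms and Jackson sums goes back to \cite{Habsieger,Kadell}. The Combinatorial
Nullstellensatz was applied to constant terms in \cite{KP,KN,KNPV}, and the
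spacing argument that opens the proof of Lemma~\ref{lem-div} is used in
\cite{KN,KNPV}. Lemma~\ref{lem-red} is the splitting method of Cai \cite{Cai}, as
in \cite[Proposition 3.5]{XZ} and \cite{Zhou}. Counting letters to make $P_\mu$
vanish is taken from \cite[Propositions 4.2 and 6.7]{XZ}. The main new points are
the pigeonhole proof of Lemma~\ref{lem-exp}, which replaces
\cite[Lemma 3.10 and Section 9]{XZ}, and the termwise divisibility of the Jackson
sum. Everything that we use from the papers named in this paragraph is proved
below.

Section~\ref{s-not} fixes notation and lists the standard results we quote.
Section~\ref{s-tools} contains three lemmas on $D_n$. Steps (1) and (2) are
carried out in Section~\ref{s-poly}, and step (3) in Section~\ref{s-main}.
Section~\ref{s-BC} rewrites \eqref{e-main} as Theorems~\ref{thm-B}
and~\ref{thm-C}.

\section{Basic notation}\label{s-not}

Let $K=\mathbb Q(q)$. We write $(z)_\infty=\prod_{i\geq0}(1-zq^i)$ and
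$(z)_r=(z)_\infty/(zq^r)_\infty$ for $r\in\mathbb Z$, and $\qbinom nk$ denotes the
$q$-binomial coefficient. The $q$-binomial theorem \cite[(1.3.2)]{GR} is the
identity of power series in $y$
\begin{equation}\label{e-qbin}
\sum_{k\geq0}\frac{(z)_k}{(q)_k}y^k=\frac{(zy)_\infty}{(y)_\infty}.
\end{equation}
For $a,b\geq0$ we have $(1/y)_a(qy)_b=(-1/y)^aq^{\binom a2}(q^{1-a}y)_{a+b}$.
Expanding the last factor by the terminating case of \eqref{e-qbin} gives, for
every $r\in\mathbb Z$,
\begin{equation}\label{e-moment}
\CT_yy^r(1/y)_a(qy)_b=(-1)^rq^{\binom r2}\qbinom{a+b}{a-r}
=\qbinom{a+b}{a}\frac{q^{ar}(q^{-a})_r}{(q^{b+1})_r}.
\end{equation}

A partition $\mu=(\mu_1,\mu_2,\dots)$ has size $|\mu|$, length $\ell(\mu)$ and
conjugate $\mu'$, and $n(\mu)=\sum_j(j-1)\mu_j$. If $f$ is a symmetric function
and $A$ is a rational expression in the indeterminates, then $f[A]$ is obtained by
replacing each power sum $p_r$ by $A$ with every indeterminate (including $q$ and
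$t$) raised to the $r$-th power. An \emph{alphabet} $Y$ is a finite sum of monic
monomials, its \emph{letters}, and $|Y|$ is their number. Thus $X_n$ has the
$\sigma_n$ letters $q^ex_i$ with $0\leq e<c_i$.

By \eqref{e-qbin} we have $h_l[(1-q^N)/(1-q)]=(q^N)_l/(q)_l$. The partial fraction
expansion of $\sum_lh_lz^l=\prod_r(1-zy_r)^{-1}$ gives, for $N\geq1$ distinct
letters and $l\geq0$,
\begin{equation}\label{e-lagrange}
h_l(y_1,\dots,y_N)=\sum_{r=1}^N\frac{y_r^l}{\prod_{s\neq r}(1-y_s/y_r)}.
\end{equation}

We use the Combinatorial Nullstellensatz \cite[Theorem 1.2]{Alon} in the following
form: \emph{if a homogeneous polynomial vanishes on $A_1\times\dots\times A_p$,
where the $A_i$ are finite subsets of a field, then each of its monomials
$x_1^{d_1}\cdots x_p^{d_p}$ has $d_i\geq|A_i|$ for some $i$.}

The Macdonald polynomial $P_\mu(\,\cdot\,;q,t)$ is homogeneous of degree $|\mu|$,
and its coefficients have no pole at $t=q^c$ \cite[VI, (7.13$'$)]{Mac}. By
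\cite[VI, (6.17)]{Mac},
\begin{equation}\label{e-spec}
P_\mu\Big(\Big[\frac{y-z}{1-t}\Big];q,t\Big)
=\frac1{H_\mu}\prod_{j\geq1}\prod_{r=1}^{\mu_j}(yt^{j-1}-zq^{r-1}),
\end{equation}
where $H_\mu$ does not depend on $y$ or $z$. We also need the following known
vanishing property.

\begin{lem}\label{lem-hook}
If $Y$ and $Z$ are alphabets with $|Y|<j$ and $|Z|<\mu_j$, then
\[
P_\mu\Big(\Big[Y-\frac{1-q}{1-t}Z\Big];q,t\Big)=0.
\]
\end{lem}

\begin{proof}
By the branching rule and duality \cite[VI, (7.9$'$), (7.16)]{Mac}, the left-hand
side is
\[
\sum_\nu(-1)^{|\mu|-|\nu|}P_\nu(Y;q,t)\,Q_{\mu'/\nu'}(Z;t,q).
\]
Here $P_\nu(Y;q,t)=0$ unless $\ell(\nu)\leq|Y|$, and $Q_{\mu'/\nu'}(Z;t,q)=0$
unless $0\leq\mu_i-\nu_i\leq|Z|$ for all $i$ \cite[VI, (4.10), (7.15)]{Mac}. A
nonzero term would thus have $\nu_j=0$ and $\mu_j\leq|Z|$.
\end{proof}

\section{Main tools}\label{s-tools}

The three lemmas of this section all come from the location of the zeros of
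$D_n$. For $i<j$, put $D_{ij}=D_{ji}:=(x_i/x_j)_{c_i}(qx_j/x_i)_{c_i}$. This is a
nonzero constant multiple of $(x_ix_j)^{-c_i}\Delta_{ij}$, where
\begin{equation}\label{e-Delta}
\Delta_{ij}:=\prod_{r=-c_i}^{c_i-1}(x_j-q^rx_i).
\end{equation}
Since $c_j\leq c_i+1$, the factor $D_{ij}$ vanishes when two letters of $X_n$
belonging to $x_i$ and $x_j$ collide:
\begin{equation}\label{e-zero}
D_{ij}=0\quad\text{if $q^ex_i=q^{e'}x_j$ with $0\leq e<c_i$ and $0\leq e'<c_j$.}
\end{equation}

\subsection{A bound for the exponents}

\begin{lem}\label{lem-exp}
If the monomial $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ occurs in $D_n$,
then for $1\leq s\leq n$ the $s$-th largest of $\alpha_1,\dots,\alpha_n$ is at
least $-\sigma_{s-1}$.
\end{lem}

\begin{proof}
It is enough to show that every set $S$ of $n-s+1$ indices contains an $i$ with
$\alpha_i\geq-\sigma_{s-1}$. For $i\in S$, let
\[
A_i:=\{q^{rc-e}\mid 1\leq r\leq n-s,\ 0\leq e<c_i\},\qquad |A_i|=(n-s)c_i.
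\]
At any point of $\prod_{i\in S}A_i$, two of the $n-s+1$ coordinates have the same
$r$. So by \eqref{e-zero} the homogeneous polynomial
$\prod_{i<j;\,i,j\in S}\Delta_{ij}$ vanishes on this grid. By the Combinatorial
Nullstellensatz, each of its monomials is divisible by $x_i^{(n-s)c_i}$ for some
$i\in S$. The same is then true of its multiple $\prod_{i<j\leq n}\Delta_{ij}$.
Passing from this product to $D_n$ lowers the exponent of $x_i$ by
\[
\sum_{j\neq i}\min\{c_i,c_j\}=\sum_{j=1}^{n-1}\min\{c_i,c_j\}
\leq\sigma_{s-1}+(n-s)c_i.\qedhere
\]
\end{proof}

\subsection{Removing a variable}

\begin{lem}\label{lem-red}
Let $n>n_0$. Then $I_n(a,l)=0$ for $0\leq a<l$, and
\begin{equation}\label{e-red}
I_n(l,l)=(-1)^lq^{\binom l2}\frac{1-q^{(n-n_0)c}}{1-q^c}
\qbinom{\sigma_n+l-1}{c-1}I_{n-1}(l,0).
\end{equation}
\end{lem}

\begin{proof}
Applying \eqref{e-lagrange} to the letters of $X_n$ gives
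\[
h_l[X_n]D_n=\sum_{i=1}^n\sum_{e=0}^{c_i-1}
\frac{q^{el}x_i^l}{(q^{-e})_e(q)_{c_i-1-e}}
\prod_{j\neq i}\frac{D_{ij}}{(q^{-e}x_j/x_i)_{c_j}}
\prod_{\substack{j<k\\ j,k\neq i}}D_{jk}.
\]
By \eqref{e-zero}, each quotient $D_{ij}/(q^{-e}x_j/x_i)_{c_j}$ is a Laurent
polynomial. At $x_i=0$ its numerator and denominator have poles of orders
$\min\{c_i,c_j\}$ and $c_j$. So it is a polynomial in $x_i$, and its value at
$x_i=0$ is
\[
0\ \text{ if $c_j>c_i$},\qquad q^{ec_j}\ \text{ if $j<i$},\qquad
q^{(e+1)c_j}\ \text{ if $j>i$ and $c_j=c_i$}.
\]
For $a\leq l$, the product $x_i^l(1/x_i)_a$ is also a polynomial in $x_i$, with
constant term $\chi(a=l)(-1)^lq^{\binom l2}$.

Now substitute the expansion into \eqref{def-I}. The term indexed by $(i,e)$ is a
polynomial in $x_i$, so its constant term in $x_i$ is obtained by setting $x_i=0$.
This gives $0$ if $a<l$.

Let $a=l$. The terms with $i\leq n_0$ give $0$, because $c_n>c_i$. For $i>n_0$ the
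quotients contribute $q^{e\sigma_{n-1}+(n-i)c}$. Since $c_j=c$ and $b_j=b$ for
$j\geq i$, the factors in the other $n-1$ variables form the Laurent polynomial
that defines $I_{n-1}(l,0)$. Finally,
$\sum_{i=n_0+1}^nq^{(n-i)c}=(1-q^{(n-n_0)c})/(1-q^c)$, and by \eqref{e-lagrange}
again
\[
\sum_{e=0}^{c-1}\frac{q^{e(l+\sigma_{n-1})}}{(q^{-e})_e(q)_{c-1-e}}
=h_{l+\sigma_{n-1}}(1,q,\dots,q^{c-1})=\qbinom{\sigma_n+l-1}{c-1}.\qedhere
\]
\end{proof}

\subsection{A divisibility property}

Let $w$ be an indeterminate. Put $\eps_i:=\chi(i>m_0)$ and $w_i:=q^{\eps_i}w$, and
define
\[
W(w):=\prod_{s=1}^n(w_s)_{\sigma_{s-1}+\mu_{n+1-s}}.
\]

\begin{lem}\label{lem-div}
Let $\ell(\mu)\leq n-n_0$, and let $k_1,\dots,k_n$ be nonnegative integers such
that $D_n\neq0$ at $x=(q^{k_1},\dots,q^{k_n})$. Then, in $K[w^{\pm1}]$, the
polynomial $W(w)$ divides
\begin{equation}\label{e-term}
P_\mu\Big[\frac{q^{c-1}/w-1+\sum_{i}(1-q^{c_i})q^{k_i}}{1-q^c}\Big]
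\prod_{i=1}^n(w_i)_{k_i}.
\end{equation}
\end{lem}

\begin{proof}
List the indices as $\pi(1),\dots,\pi(n)$ in increasing order of $k_i$, with ties
in increasing order of $i$. Write $k'_s$, $c'_s$, $\eps'_s$ for $k_{\pi(s)}$,
$c_{\pi(s)}$, $\eps_{\pi(s)}$. By \eqref{e-Delta}, the difference $k_j-k_i$ lies
outside $[-c_i,c_i-1]$ for $i<j$. Therefore
\begin{equation}\label{e-gap}
k'_{r+1}-k'_r\geq
\begin{cases}
c'_r&\text{if $\pi(r)<\pi(r+1)$},\\
c'_{r+1}+1\geq c\geq c'_r&\text{if $\pi(r)>\pi(r+1)$}.
\end{cases}
\end{equation}
Multiply both $W(w)$ and \eqref{e-term} by $(1-w)^{\eps_1+\dots+\eps_n}$. The two
products then become
\[
\prod_{s=1}^n(w)_{\sigma_{s-1}+\mu_{n+1-s}+\eps_s}
\qquad\text{and}\qquad\prod_{s=1}^n(w)_{k'_s+\eps'_s},
\]
and we compare their $s$-th factors.

Let $s\leq n_0$. Then $\mu_{n+1-s}=0$, and $k'_s\geq(s-1)(c-1)=\sigma_{s-1}$ by
\eqref{e-gap}. If $\eps_s>\eps'_s$, then $\pi(s)<s$, so $\pi(r)>\pi(r+1)$ for some
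$r<s$, and the inequality is strict. Hence the factor on the left divides the
factor on the right.

Let $s>n_0$, so that $\eps_s=1$. The linear factors missing on the right are the
$1-wq^e$ with
\begin{equation}\label{e-range}
k'_s+\eps'_s\leq e\leq\sigma_{s-1}+\mu_{n+1-s}.
\end{equation}
It remains to show that the Macdonald polynomial in \eqref{e-term} is divisible by
the product of the $1-wq^e$ over all these pairs $(s,e)$.

The same $e$ may occur for several $s$. To separate the roots, let $t=\tau q^c$
with $\tau$ an indeterminate, and put
\[
\xi_r:=\tau^{r-1}q^{k'_r},\qquad \eta_r:=\tau^rq^{k'_r+c'_r},\qquad \eta_0:=1,
\]
and
\[
f(y):=P_\mu\Big(\Big[\frac{y-1+\sum_{r=1}^n(\xi_r-\eta_r)}{1-t}\Big];q,t\Big).
\]
We claim that $f$ vanishes at $y=\tau^sq^{e+c-1}$ for each pair $(s,e)$. The
numerator in the bracket is
\[
\sum_{r\leq s}(\xi_r-\eta_{r-1})+(y-\eta_s)+\sum_{r>s}(t\xi_r-\eta_r)
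+(1-t)\sum_{r>s}\xi_r.
\]
Each of the first $n+1$ differences has the form
$\eta(q^d-1)=-(1-q)(\eta+\dots+\eta q^{d-1})$, with $\eta$ a monomial. The values
of $d$ are
\[
k'_1,\qquad k'_r-k'_{r-1}-c'_{r-1}\ \ (1<r\leq s),\qquad
e+c-1-k'_s-c'_s,\qquad c-c'_r\ \ (r>s).
\]
They are nonnegative by \eqref{e-gap} and \eqref{e-range}, since $m_0\leq n_0$
gives $\eps'_s+c-1\geq c'_s$. Their sum is
\[
e-1+(n-s+1)c-\sigma_n=e-1-\sigma_{s-1}<\mu_{n+1-s}.
\]
So the argument of $P_\mu$ is $Y-\frac{1-q}{1-t}Z$ with $|Y|=n-s$ and
$|Z|<\mu_{n+1-s}$, and the claim follows from Lemma~\ref{lem-hook}.

These roots are distinct, so the monic polynomial
$\prod_{(s,e)}(y-\tau^sq^{e+c-1})$ divides $f(y)$. The coefficients of $f$, and
hence those of the quotient, have no pole at $\tau=1$. Setting $\tau=1$ and
$y=q^{c-1}/w$ gives the required divisibility.
\end{proof}

\section{Polynomiality and roots}\label{s-poly}

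We now determine how $I_n(a,l)$ depends on $a$.

\begin{prop}\label{prop-a}
Let $\ell(\mu)\leq n-n_0$, and assume that $l=0$ or $n>n_0$. Then there is a
$\kappa\in K$, independent of $a$, such that
\[
I_n(a,l)=\kappa\,(q^{a-l+1})_l\,M_n(a)\qquad\text{for all $a\geq0$.}
\]
\end{prop}

\begin{proof}
Let $u$ and $v$ be indeterminates. Write
\[
G(x;u,v):=h_l[X_n]\,P_\mu\Big[\frac{q^{c-1}/v-u+(1-q)X_n}{1-q^c}\Big]D_n
=\sum_\alpha G_\alpha(u,v)x^\alpha,
\]
and define
\[
\Phi(u,v):=\sum_\alpha G_\alpha(u,v)\prod_{i=1}^n
\frac{u^{\alpha_i}(1/u)_{\alpha_i}}{(q^{\eps_i}v)_{\alpha_i}},\qquad
R(u,v):=\Phi(u,v)\prod_{s=1}^n(qu)_{\sigma_{s-1}}.
\]
These functions do not involve $a$ or $b$. Since $b_i+1=b+\eps_i$, formula
\eqref{e-moment} gives
\begin{equation}\label{e-IPhi}
I_n(a,l)=\Phi(q^a,q^b)\prod_{i=1}^n\qbinom{a+b_i}{a}.
\end{equation}

\emph{Polynomiality.} The function $u^r(1/u)_r$ has degree $r$ in $u$. It is a
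polynomial if $r\geq0$, and a constant multiple of $1/(qu)_{-r}$ if $r<0$. Now $G$
is $D_n$ times a polynomial in $u,x_1,\dots,x_n$ of total degree at most
$l+|\mu|$. So the bound of Lemma~\ref{lem-exp} holds for every monomial $x^\alpha$
of $G$, and $\deg_uG_\alpha+\sum_i\alpha_i\leq l+|\mu|$. Therefore
$R\in K(v)[u]$, and
\begin{equation}\label{e-deg}
\deg_uR\leq l+|\mu|+\sum_{s=1}^n\sigma_{s-1}=l+\deg W.
\end{equation}
The coefficients of $R$ have no pole at $v=q^b$, because each $b_i+1$ is positive.

\emph{The roots that do not depend on $v$.} Let $0\leq a<l$. By
Lemma~\ref{lem-red} and \eqref{e-IPhi}, the rational function $R(q^a,v)$ vanishes
at $v=q,q^2,\dots$, and hence identically. So $(q^{1-l}u)_l$ divides $R$.

\emph{The roots that depend on $uv$.} Put $v=w/u$ and expand in the ring
$K[w^{\pm1}](\!(1/u)\!)$ of Laurent series in $1/u$. For every $r\in\mathbb Z$,
\eqref{e-qbin} gives
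\[
\frac{u^r(1/u)_r}{(w_i/u)_r}=\frac{(1/u)_\infty}{(w_i/u)_\infty}
\sum_{k\geq0}\frac{(w_i)_k}{(q)_ku^k}(uq^k)^r.
\]
By homogeneity, $G(ux;u,w/u)=u^{l+|\mu|}G(x;1,w)$. Hence $\Phi$ is a Jackson sum:
\[
\Phi(u,w/u)=u^{l+|\mu|}\prod_{i=1}^n\frac{(1/u)_\infty}{(w_i/u)_\infty}
\sum_{k_1,\dots,k_n\geq0}G(q^{k_1},\dots,q^{k_n};1,w)
\prod_{i=1}^n\frac{(w_i)_{k_i}}{(q)_{k_i}u^{k_i}}.
\]
By Lemma~\ref{lem-div}, every term of the sum is a multiple of $W(w)$. So is every
coefficient of the series $\Phi(u,w/u)$.

Choose a nonzero $p\in K[v]$ with $pR\in K[u,v]$. Then $p(w/u)R(u,w/u)$ is a
Laurent polynomial in $u$ whose coefficients are multiples of $W(w)$. That is,
$W(uv)$ divides $pR$ in $K[u^{\pm1},v^{\pm1}]$. Since $W(0)=1$, it divides $R$ in
$K(v)[u]$.

\emph{Comparison of degrees.} The divisors $(q^{1-l}u)_l$ and $W(uv)$ are coprime
in $K(v)[u]$, and both equal $1$ at $u=0$. By \eqref{e-deg},
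\[
R(u,v)=R(0,v)\,(q^{1-l}u)_l\,W(uv).
\]
Substituting this into \eqref{e-IPhi}, we obtain
\[
I_n(a,l)=R(0,q^b)\,(q^{a-l+1})_l\prod_{i=1}^n
\frac{(q)_{a+\theta_{n,i}-1}}{(q)_{b_i}(q)_{a+\sigma_{i-1}}}.
\]
The last product is $M_n(a)$ times a factor independent of $a$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{s-main}

We first evaluate $\CT_xD_n$. Taking $l=b=m_0=0$ and $\mu=0$ in \eqref{e-red}
gives
\begin{equation}\label{e-recD}
\CT_xD_n=\frac{1-q^{(n-n_0)c}}{1-q^c}\qbinom{\sigma_n-1}{c-1}\CT_xD_{n-1}
\qquad(n>n_0).
\end{equation}
For $n_0=0$ this yields $\CT_xD_n=(q)_{nc}/(q)_c^n$. Replacing $(n,c)$ by
$(n_0,c-1)$, we get $\CT_xD_{n_0}=(q)_{n_0(c-1)}/(q)_{c-1}^{n_0}$ for general
$n_0$; for $c=1$ this is trivial. This is \eqref{e-CTD} for $n=n_0$, and
\eqref{e-recD} gives \eqref{e-CTD} for all $n>n_0$.

Next let $l=0$, and put $\Pi:=P_\mu[(q^{c-b-1}-1)/(1-q^c)]$. If also $a=0$, then
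\eqref{def-I} is the constant term of $D_n$ times a polynomial in $x$ whose value
at $x=0$ is $\Pi$. As $D_n$ is homogeneous of degree $0$, we have
$I_n(0,0)=\Pi\CT_xD_n$. By Proposition~\ref{prop-a},
\begin{equation}\label{e-l0}
I_n(a,0)=\Pi\,M_n(a)\CT_xD_n\qquad\text{for $\ell(\mu)\leq n-n_0$.}
\end{equation}

Finally, let $\ell(\mu)<n-n_0$ and let $l$ be arbitrary. Then \eqref{e-l0} holds
with $n-1$ in place of $n$. Together with \eqref{e-red} and \eqref{e-recD}, it
gives
\[
I_n(l,l)=(-1)^lq^{\binom l2}\frac{(q^{\sigma_n})_l}{(q^{\sigma_{n-1}+1})_l}\,
\Pi\,M_{n-1}(l)\CT_xD_n.
\]
On the other hand, Proposition~\ref{prop-a} shows that
\[
I_n(a,l)=\frac{(q^{a-l+1})_l\,M_n(a)}{(q)_l\,M_n(l)}\,I_n(l,l).
\]
Since
\[
\frac{M_{n-1}(l)}{M_n(l)}=(q^{\sigma_{n-1}+1})_l\,
\frac{\prod_{i=1}^{n-1}(q^{\theta_{n-1,i}})_l}{\prod_{i=1}^n(q^{\theta_{n,i}})_l},
\]
we arrive at \eqref{e-main}.\qed

\section{Proof of Theorems~\ref{thm-B} and~\ref{thm-C}}\label{s-BC}

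Only a change of notation remains. We have
$(q^{\sigma_n})_l/(q)_l=h_l[(1-q^{nc-n_0})/(1-q)]$. Also
$\prod_{j=0}^{n-1}(q)_{c-\chi(j\leq n_0)}=(1-q^c)^{n-n_0-1}(q)_{c-1}^n$, so
\eqref{e-CTD} gives
\begin{multline}\label{e-MD}
M_n(a)\CT_xD_n=\prod_{j=0}^{n-1}
\frac{(q^{a+\sigma_j+1})_{b_{j+1}}(q)_{\sigma_j+c-1}}
{(q)_{b_{j+1}+\sigma_j}(q)_{c-\chi(j\leq n_0)}}\\
\times\prod_{j=1}^{n-n_0-1}(1-q^{(j+1)c})
\frac{(q^{a+b+\sigma_{n-j}+1})_{\mu_j}}{(q^{b+\sigma_{n-j}+1})_{\mu_j}}.
\end{multline}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Take $m_0=0$, so that $I_n(a,l)=B$. Since $\theta_{n-1,i}=\theta_{n,i}$ for
$i\leq n_0$,
\[
\frac{\prod_{i=1}^{n-1}(q^{\theta_{n-1,i}})_l}{\prod_{i=1}^n(q^{\theta_{n,i}})_l}
=\frac1{(q^{\sigma_{n_0}+b+1})_l}\prod_{j=1}^{n-n_0-1}
\frac{(q^{\sigma_{n-j-1}+b+\mu_j+1})_l}{(q^{\sigma_{n-j}+b+\mu_j+1})_l}.
\]
For $j\leq n-n_0$ we have $\sigma_{n-j}=\sigma_{n-1}-(j-1)c$. Hence \eqref{e-spec}
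gives
\begin{align*}
H_\mu\,P_\mu\Big[\frac{q^{c-b-1}-1}{1-q^c}\Big]
&=(-1)^{|\mu|}q^{\sum_j\binom{\mu_j}2}
\prod_{j=1}^{n-n_0-1}(q^{jc-b-\mu_j})_{\mu_j},\\
H_\mu\,P_\mu\Big[\frac{1-q^{a+b+\sigma_{n-1}+1}}{1-q^c}\Big]
&=q^{cn(\mu)}\prod_{j=1}^{n-n_0-1}(q^{a+b+\sigma_{n-j}+1})_{\mu_j}.
\end{align*}
Substituting these three formulas and \eqref{e-MD} into \eqref{e-main} proves the
theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Both sides are the same for all $m\geq n$, so assume that $m\leq n$. In
Theorem~\ref{thm-main}, take $\mu=0$ and $m_0=n-m\leq n_0$, and replace $b$ by
$b+1$. Then $b_i=b+\chi(i>n-m)$ and $I_n(a,l)=C$. Here
$\theta_{n-1,i}=\theta_{n,i}$ for all $i<n$, and
$\theta_{n,n}=(n-1)c-n_0+b+2$. The theorem now follows from \eqref{e-main} and
\eqref{e-MD}.
\end{proof}

\end{document}
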